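\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of scattering for subcritical waves]{A short proof of
conditional scattering for defocusing energy subcritical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodson, Lawrie, Mendelson and Murphy proved that a solution of the defocusing
wave equation in $\R^{1+3}$ with power $3<p<5$ is global and scatters if it is
bounded in the critical Sobolev space. We give a short, self-contained proof of
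their theorem, for the same powers and with no symmetry assumption. The main
simplification is that critical elements which stay near a light cone are
excluded by the energy flux of their low frequency part.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the defocusing wave equation
\begin{equation}\label{nlw}
\Box u=F(u):=|u|^{p-1}u,\qquad \Box=-\partial_t^2+\Delta,\qquad
(t,x)\in\R^{1+3},
\end{equation}
with $3<p<5$. Write $\vec u=(u,\partial_tu)$ and
\[
\alpha=\frac2{p-1},\qquad s=\frac32-\alpha\in\Big(\frac12,1\Big),\qquad
\HH=\dot H^{s}(\R^3)\times\dot H^{s-1}(\R^3).
\]
The scaling $u\mapsto\lambda^{\alpha}u(\lambda t,\lambda x)$ preserves both the
equation and the norm of $\HH$. It multiplies the energy
\[
E(\vec u)=\int_{\R^3}\frac12|\partial_tu|^2+\frac12|\nabla u|^2
+\frac1{p+1}|u|^{p+1}\,dx
\]
by $\lambda^{2-2s}$. Since $s<1$, the equation is energy subcritical, and data
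in the critical space $\HH$ may have infinite energy.

For regular, localized data, global existence is due to J\"orgens \cite{Jo} and
scattering to Strauss \cite{St}. Lindblad and Sogge \cite{LS} developed the
local theory at critical regularity. The study of large solutions under an a
priori bound on a critical norm, by concentration compactness, began with Kenig
and Merle \cite{KM10}. For radial solutions of \eqref{nlw}, Shen \cite{Sh}
showed that such a bound implies scattering, and Dodson \cite{D18} later
removed the hypothesis. Dodson and Lawrie \cite{DL} proved the conditional
radial result for $p=3$. Non-radial energy supercritical problems were treated
by Killip and Visan \cite{KV} and by Bulut \cite{Bu}.

Our purpose is to give a simpler proof of the following theorem of Dodson,
Lawrie, Mendelson and Murphy \cite{DLMM}.

\begin{thm}[Main Theorem]\label{main}
Let $3<p<5$, and let $u$ be a solution of \eqref{nlw} with maximal interval of
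existence $I_{\max}$. Assume that
\[
A:=\sup_{t\in I_{\max}}\|\vec u(t)\|_{\HH}<\infty .
\]
Then $I_{\max}=\R$ and $\|u\|_{L^{2(p-1)}(\R^{1+3})}\le C(p,A)$. Moreover there
are free waves $v_\pm$ such that $\|\vec u(t)-\vec v_\pm(t)\|_{\HH}\to0$ as
$t\to\pm\infty$.
\end{thm}

\begin{rem}
No result of \cite{DLMM} is used below. Beyond textbook facts about the linear
wave equation and Littlewood--Paley theory, we take as known only the
Strichartz estimates and the local theory that follows from them, both stated
in Section~\ref{s:pre}. The construction of critical elements is included.
\end{rem}

\begin{rem}
We use the defocusing sign in each of Sections~\ref{s:sub}--\ref{s:lum},
whereas much of \cite{DLMM} also applies to the focusing equation. As in
\cite{DLMM}, the endpoint $p=3$ is not covered.
\end{rem}

\subsection{Comments about the proof}
We follow the method of Kenig and Merle \cite{KM08,KM10}. If the theorem
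fails, there is a non-scattering solution of minimal size, called a
\emph{critical element}. Its lifespan splits into intervals $J_k=[t_k,t_{k+1}]$
of length $1/N_k$, on each of which it is concentrated at frequency $N_k$ near
a point $x_k$.

In \cite{DLMM} four types of critical element are distinguished, and each is
shown to have additional regularity by means of frequency envelopes. The
hardest is a wave traveling at the speed of light. It is handled there by
gaining almost one derivative in the transverse directions, through angular
frequency localization and a decomposition of the light cone, and then applying
a transverse Morawetz estimate. We need none of these tools. Our argument rests
on one alternative: either timelike separated pairs occur regularly among the
points $(t_k,x_k)$, or some critical element stays near a light cone.

\smallskip
\emph{Critical elements near a light cone.} Consider the model case $N_k=1$,
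$|x_k|=t_k$. The truncation $P_{\le M}u$ has energy $O(M^{2-2s})$. For any
$\beta<1$, a long-time Strichartz estimate shows that the errors in its energy
identity are of the same order up to time $T=M^\beta$. The solution sends a
flux of size at least $cT$ through cones near $|x|=t$, so
$M^\beta\lesssim M^{2-2s}$. This is false for $\beta$ near $1$, because
$2-2s<1$ exactly when $p>3$. No additional regularity is needed. For variable
$N_k$ the same computation gives $\sum_{k\ge0}N_k^\beta<\infty$, and then the
proof of the long-time estimate shows that the energy is zero. This treats
traveling waves and self-similar solutions together; see
Sections~\ref{s:cas} and~\ref{s:lum}.

The flux was used to bound the speed of critical elements by Killip and Visan
\cite{KV}, and in frequency localized form by Bulut \cite{Bu}, both in the
supercritical regime. Our weight is of the type used by Alinhac \cite{Al}.
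Long-time Strichartz estimates, and the separate treatment of rapid frequency
cascades, are due to Dodson \cite{D12}. For \eqref{nlw}, long-time estimates
on intervals of length $M^{1-\eps}$, and their use to control the errors in an
identity for $P_{\le M}u$, appear in \cite[Section~7]{DLMM}. What we add is the
observation that the flux identity alone closes the argument, and a proof of
the long-time estimate from a single frequency doubling inequality.

\smallskip
\emph{Subluminal critical elements.} Here we use the double Duhamel argument
\cite{CKSTT,Tao} together with the Huygens principle, as in \cite{DL}. The
splitting of spacetime into three regions is that of
\cite[Section~4]{DLMM}. We apply it to the difference $u(t,x+h)-u(t,x)$, which
obeys a linear equation, and we use an inner product on $\HH$ with compactly
supported kernel. This yields finite energy in one step, for variable $N_k$,
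with no frequency envelopes or commutator estimates. Conservation of energy
then forces $N_k\simeq1$, contradicting the Morawetz inequality \cite{Mo}; see
Section~\ref{s:sub}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation and inequalities}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $\HH$, and $S(t)$ for the free wave group, which is unitary on
$\HH$. If $\Box v=f$, Duhamel's formula reads
\begin{equation}\label{duh}
\vec v(0)=S(-T)\vec v(T)+\int_0^TS(-t)(0,f(t))\,dt .
\end{equation}
Fix a smooth radial $m$ with $0\le m\le1$, $m=1$ on $|\xi|\le1$ and $m=0$ on
$|\xi|\ge2$. For $M>0$ let $P_{\le M}$ be the multiplier with symbol
$m(\xi/M)$, and put $P_{>M}=1-P_{\le M}$ and $P_M=P_{\le M}-P_{\le M/2}$. We use
Bernstein's inequalities and the embedding $\dot H^s\subset L^{3(p-1)/2}$
freely.

Let $q=\frac{2p}{1+s}$ and $r=\frac{2p}{2-s}$, and set
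\[
Y=L^q_tL^r_x,\qquad Z=L_t^{q/p}L_x^{r/p}=L_t^{\frac2{1+s}}L_x^{\frac2{2-s}},
\qquad Z^*=L_t^{\frac2{1-s}}L_x^{\frac2s}.
\]
Note that $p<q,r<\infty$ and $p/q>3/4$. We write $Y(I)$ for the norm over
$I\times\R^3$ and $Y(\Omega)$ for the norm over a spacetime set $\Omega$, and
similarly for $Z$ and $Z^*$. H\"older's inequality gives
\begin{equation}\label{holder}
\big\||u|^{p-1}v\big\|_Z\le\|u\|_Y^{p-1}\|v\|_Y .
\end{equation}

\subsection{Strichartz estimates}
A pair $(a,b)$ is \emph{admissible} if $2<a\le\infty$, $2\le b<\infty$ and
$\frac1a+\frac1b\le\frac12$. Its \emph{regularity} is
$\sigma=\frac32-\frac1a-\frac3b$.

\begin{prop}[Strichartz estimates \cite{GV,KT,LS}]\label{strich}
Let $\Box v=f_1+f_2$ on an interval $I\ni t_0$, and let $(a,b)$ be admissible
with regularity $\sigma$. Then, with all norms taken over $I\times\R^3$,
\begin{multline*}
\sup_{t\in I}\|\vec v(t)\|+\big\||\nabla|^{s-\sigma}v\big\|_{L^a_tL^b_x}
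+\big\||\nabla|^{s-\sigma-1}\partial_tv\big\|_{L^a_tL^b_x}\\
\lesssim\|\vec v(t_0)\|+\|f_1\|_{L^1_t\dot H^{s-1}_x}+\|f_2\|_Z .
\end{multline*}
\end{prop}

We need the following pairs, all admissible because $p>3$:
\[
\begin{array}{c|ccccc}
(a,b)&(q,r)&(2p-2,2p-2)&\big(\frac2{1-s},\frac2s\big)&
\big(p-1,\frac{2p-2}{p-3}\big)&\big(\frac{3q}p,\frac{3r}p\big)\\[3pt]\hline
\sigma&s&s&1-s&\alpha&\frac{1+s}3
\end{array}
\]

\subsection{Small data theory and stability}
A \emph{solution} on $I$ is a function with $\vec u\in C(I;\HH)$ that lies in
$Y(J)$ for compact $J\subset I$ and satisfies \eqref{nlw} in the Duhamel sense.
The next proposition is the standard consequence of Proposition~\ref{strich}
and \eqref{holder}, by contraction in $Y$ and subdivision of the time interval;
see \cite{LS,Sh,KM08}.

\begin{prop}[Local theory]\label{local}
\leavevmode
\begin{enumerate}
\item[(a)] Each $\phi\in\HH$ is the data at time $0$ of a unique maximal
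solution $u$, defined on an open interval $(T_-,T_+)$. If
$\|u\|_{Y([0,T_+))}<\infty$, then $T_+=\infty$ and $S(-t)\vec u(t)$ converges
in $\HH$ as $t\to\infty$. The same holds backward in time.
\item[(b)] If $\|\phi\|$ is small enough, then $u$ is global and
$\|u\|_{Y(\R)}+\sup_t\|\vec u(t)\|\lesssim\|\phi\|$.
\item[(c)] Let $\vec v\in C(I;\HH)$, $0\in I$, and $\|v\|_{Y(I)}\le K$. If
$\eps:=\|\Box v-F(v)\|_{Z(I)}+\|\vec v(0)-\phi\|$ is small enough in terms of
$K$, then $u$ exists on $I$ and
$\|u-v\|_{Y(I)}+\sup_I\|\vec u-\vec v\|\lesssim_K\eps$.
\end{enumerate}
\end{prop}

\begin{rem}
One may replace $Y$ by $L^{2(p-1)}_{t,x}$ in the definition of a solution, as
in \cite{DLMM}, without changing the class. Our solutions lie in that space by
Proposition~\ref{strich}. Conversely, the difference $z$ of two solutions in
$L^{2(p-1)}_{t,x}$ with the same data is locally in $L^4_{t,x}$ and solves
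$\Box z=Vz$ with $V\in L^2_{t,x}$. The classical $L^{4/3}_{t,x}\to L^4_{t,x}$
Strichartz estimate, applied on short slices of backward light cones, gives
$z=0$.
\end{rem}

We also record a form of the refined Strichartz inequality; compare \cite{BG}.

\begin{lem}\label{conc}
Let $u$ be a solution on $I$ with $\sup_I\|\vec u\|\le A$ and
$\|u\|_{Y(I)}=1$. Then
$B:=\sup_{M\in2^\Z}M^{-\alpha}\|P_Mu\|_{L^\infty(I\times\R^3)}\gtrsim_A1$.
\end{lem}

\begin{proof}
Let $\nu=s-\frac{1+s}3=\frac{\alpha(p-3)}3$ and
$g=(\sum_MM^{2\nu}|P_Mu|^2)^{1/2}$. Apply Proposition~\ref{strich} to each
$P_Mu$ with the pair $(\frac{3q}p,\frac{3r}p)$, whose entries exceed $2$. By
Minkowski's inequality, for any $t_0\in I$,
\[
\|g\|_{L_t^{3q/p}L_x^{3r/p}}^2\lesssim\sum_M\|P_M\vec u(t_0)\|^2
+\sum_M\|P_MF(u)\|_Z^2\lesssim A^2+1 .
\]
The last step uses the Littlewood--Paley inequality and the fact that both
exponents of $Z$ lie in $(1,2)$. Pointwise,
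$|u|\le\sum_M\min(BM^\alpha,gM^{-\nu})\lesssim B^{1-3/p}g^{3/p}$. Now take the
$Y$ norm.
\end{proof}

\subsection{Energy identities}
Let $u$ be a solution with $\sup\|\vec u\|\le A$. The function $w=P_{\le M}u$ is
smooth in $x$, and Bernstein's inequalities give
\begin{equation}\label{Ew}
E(\vec w(t))\lesssim_AM^{2-2s}.
\end{equation}
It solves $\partial_t^2w-\Delta w+F(w)=e$, where $e=F(w)-P_{\le M}F(u)$ is
continuous in time with values in $L^2$. Its energy density
$\mathcal E=\frac12w_t^2+\frac12|\nabla w|^2+\frac1{p+1}|w|^{p+1}$ therefore
satisfies
\begin{equation}\label{enid}
\partial_t\mathcal E=\operatorname{div}(w_t\nabla w)+ew_t .
\end{equation}
With $Xw=\frac{x}{|x|}\cdot\nabla w+\frac w{|x|}$, Morawetz's computation
\cite{Mo} gives
\begin{equation}\label{morid}
-\frac d{dt}\int w_tXw\,dx\ge\frac{p-1}{p+1}\int\frac{|w|^{p+1}}{|x|}\,dx
-\int eXw\,dx ,
\end{equation}
and $\|Xw\|_{L^2}\lesssim\|\nabla w\|_{L^2}$ by Hardy's inequality.

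\begin{lem}\label{energy}
Let $u$ be a solution on $I$ with $\sup_I\|\vec u\|\le A$. Suppose that, for
some $\Lambda,B>0$,
\[
\sup_I\|P_{>2^l\Lambda}\vec u\|\le B2^{-l/2}\qquad(l=0,1,2,\dots).
\]
Then $E=E(\vec u(t))$ is finite and constant on $I$, and
\[
E\lesssim_{A,B}\Lambda^{2-2s},\qquad
\int_I\int\frac{|u|^{p+1}}{|x|}\,dx\,dt\lesssim_pE .
\]
\end{lem}

\begin{proof}
Rescale so that $\Lambda=1$. Then $\vec u$ is bounded and continuous in
$\dot H^\sigma\times\dot H^{\sigma-1}$ for $s\le\sigma<s+\frac12$. This range
contains $1$, $\frac32-\frac3{p+1}$ and $\frac32-\frac3{2p}$, the last because
\[
s+\frac12-\Big(\frac32-\frac3{2p}\Big)=\frac{(p-3)(p+1)}{2p(p-1)}>0 .
\]
Hence $E\lesssim_{A,B}1$ and $u\in C(I;L^{p+1}\cap L^{2p})$. It follows that
$e\to0$ in $L^1_tL^2_x$ on compact subintervals as $M\to\infty$. Integrate
\eqref{enid} and \eqref{morid}, and let $M\to\infty$.
\end{proof}

\section{Concentration compactness and the reduction of
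Theorem~\ref{main}}\label{s:cc}

Let $L(A)$ be the supremum of $\|u\|_{Y(I)}$ over all solutions on compact
intervals $I$ with $\sup_I\|\vec u\|\le A$, and put
\[
A_c=\sup\{A:L(A)<\infty\}.
\]
Small data theory gives $A_c>0$. If $A_c=\infty$, then Theorem~\ref{main}
follows from Propositions~\ref{local}(a) and~\ref{strich}. \emph{We assume from
now on that $A_c<\infty$.} Unless stated otherwise, implicit constants depend
only on $p$ and on quantities fixed in terms of $p$, such as $A_c$.

\begin{defn}
A \emph{critical element} is a maximal solution $u$ with
$\sup_t\|\vec u(t)\|\le A_c$ whose $Y$ norm is infinite both to the future and
to the past of every time in its lifespan.
\end{defn}

The following Palais--Smale property is of the type established in
\cite{KM10}. We prove it by removing a single profile, in the manner of
Bourgain's induction on energy \cite{Bo}.

\begin{prop}\label{ps}
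Let $u_n$ be solutions on intervals $I_n\ni0$ such that
\[
\limsup_{n\to\infty}\ \sup_{I_n}\|\vec u_n\|\le A_c,\qquad
\|u_n\|_{Y(I_n\cap\{\pm t\ge0\})}\to\infty\ \text{ for both signs},
\]
infinite norms being allowed. After rescaling and translating each $u_n$ in
space, a subsequence of $\vec u_n(0)$ converges in $\HH$ to the data of a
critical element.
\end{prop}

Such sequences exist, since $L(A_c+\frac1n)=\infty$. Hence critical elements
exist.

\begin{proof}
We may assume that each $I_n$ is compact.

\emph{Step 1: A nonzero weak limit.} Apply Lemma~\ref{conc} on the interval
$[0,\tau_n]$ on which $u_n$ has $Y$ norm $1$. After a rescaling and a spacetime
translation we have $|P_1u_n(0,0)|\gtrsim1$, and the hypotheses still hold. The
old time origin is now a time $a_n\le0$ with $\|u_n\|_{Y([a_n,0])}\le1$. Along
a subsequence, $\vec u_n(0)\rightharpoonup\psi\ne0$. Let $U$ be the maximal
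solution with data $\psi$.

It suffices to prove that $U$ is a critical element and that
$\vec u_n(0)\to\psi$ strongly. Indeed, choose $a<0$ with
$\|U\|_{Y([a,0])}=2$. Proposition~\ref{local}(c) then shows that
$a_n\in[a,0]$ for large $n$, and that $\vec u_n(a_n)\to\vec U(\lim a_n)$ along
a subsequence.

\emph{Step 2: Decoupling.} Let $v_n$ be the maximal solution with data
$\vec u_n(0)-\psi$. Fix a closed, possibly unbounded, interval $J\ni0$ in the
lifespan of $U$ with $\|U\|_{Y(J)}<\infty$. We claim that $v_n$ exists on
$J\cap I_n$ for large $n$, and that
\begin{equation}\label{dec}
\|u_n\|_{Y(J\cap I_n)}=O(1),\qquad
\sup_{J\cap I_n}\Big|\|\vec u_n\|^2-\|\vec U\|^2-\|\vec v_n\|^2\Big|\to0 .
\end{equation}
By Proposition~\ref{local}(b), $c:=\inf_t\|\vec U(t)\|$ is positive, and
$c\le\|\psi\|\le A_c$. Put $A_1=(A_c^2-c^2/2)^{1/2}$ and $K=L(A_1)<\infty$. Let
$I_n'$ be the compact interval of those $t\in J\cap I_n$ such that $v_n$ exists
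between $0$ and $t$ and has $Y$ norm at most $K+1$ there. We first prove
\eqref{dec} with $I_n'$ in place of $J\cap I_n$.

Extend $v_n|_{I_n'}$ to a function $\tilde v_n$ on $\R^{1+3}$ by free
evolution, so that $\Box\tilde v_n=\one_{I_n'}F(\tilde v_n)$. The sequence
$\tilde v_n$ is bounded in $Y(\R)$, and $(\tilde v_n,\partial_t\tilde v_n)$ is
bounded in $L^\infty_t\HH$. By Rellich's theorem, $\tilde v_n$ is precompact in
$L^2_{\rm loc}(\R^{1+3})$. Consider a subsequence along which
$\tilde v_n\to v$ and $\one_{I_n'}\to\one_{I'}$ almost everywhere. Then
$\one_{I_n'}F(\tilde v_n)\rightharpoonup\one_{I'}F(v)$ in $Z$, so $v\in Y(\R)$
solves $\Box v=\one_{I'}F(v)$ with zero data. Thus
$\|v\|_{Y([-t,t])}\lesssim\|v\|_{Y([-t,t])}^p$ for all $t>0$, and $v=0$ by
continuity in $t$.

We conclude that $\tilde v_n\to0$ in $L^2_{\rm loc}$. By interpolation,
$\tilde v_n\to0$ locally in $L^a_tL^b_x$ for all $a<q$ and $b<r$. Therefore,
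for all $W\in Y$ and $\Psi\in Z^*$,
\begin{equation}\label{van}
\big\||W|^{p-1}\tilde v_n\big\|_Z+\big\|W|\tilde v_n|^{p-1}\big\|_Z
+\iint|\Psi||\tilde v_n|^p\,dx\,dt\to0 ,
\end{equation}
as one sees by approximating $W$ and $\Psi$ by bounded functions of compact
support. Since
\[
|F(U+v_n)-F(U)-F(v_n)|\lesssim|U|^{p-1}|v_n|+|U||v_n|^{p-1},
\]
Proposition~\ref{local}(c) and \eqref{van} give
\[
\|u_n-U-v_n\|_{Y(I_n')}+\sup_{I_n'}\|\vec u_n-\vec U-\vec v_n\|\to0 .
\]
Next fix $\chi\in\HH$, and let $\Psi(t)$ be $|\nabla|^{2s-2}$ applied to the
second component of $S(t)\chi$. Proposition~\ref{strich} gives $\Psi\in Z^*$.
By \eqref{duh} and \eqref{van},
\[
\sup_{t\in I_n'}|\langle\chi,S(-t)\vec v_n(t)\rangle|
\le|\langle\chi,\vec v_n(0)\rangle|+\iint|\Psi||\tilde v_n|^p\,dx\,dt\to0 .
\]
The set $\{S(-t)\vec U(t):t\in J\}$ is precompact in $\HH$, because
$F(U)\in Z(J)$. Hence $\sup_{I_n'}|\langle\vec U,\vec v_n\rangle|\to0$. This
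proves \eqref{dec} on $I_n'$.

In particular $\sup_{I_n'}\|\vec v_n\|\le A_1$ for large $n$, so that
$\|v_n\|_{Y(I_n')}\le K$. By the definition of $I_n'$ this forces
$I_n'=J\cap I_n$, and the claim follows.

\emph{Step 3: Conclusion.} If $U$ had finite $Y$ norm forward in time, we could
take $J=[0,\infty)$, and \eqref{dec} would contradict the hypothesis. The same
applies backward in time. For compact $J$, the first bound in \eqref{dec} and
the hypothesis imply that $J\subset I_n$ for large $n$. The second part of
\eqref{dec} then gives $\|\vec U(t)\|\le A_c$ for every $t$. So $U$ is a
critical element, and $\sup_t\|\vec U(t)\|=A_c$ by the definition of $A_c$.

Given a small $\eps>0$, choose $t$ with $\|\vec U(t)\|^2>A_c^2-\eps^2$. By
\eqref{dec}, $\limsup\|\vec v_n(t)\|\le\eps$. Proposition~\ref{local}(b) gives
$\limsup\|\vec v_n(0)\|\lesssim\eps$. Hence $\vec u_n(0)\to\psi$.
\end{proof}

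\subsection{Analysis of critical elements}
Let $u$ be a critical element with lifespan $(T_-,T_+)\ni0$. It cannot vanish
on a time interval. So there is a unique increasing sequence $(t_k)_{k\in\Z}$
with $t_0=0$ such that the \emph{cells} $J_k=[t_k,t_{k+1}]$ satisfy
$\|u\|_{Y(J_k)}=1$, and $t_k\to T_\pm$ as $k\to\pm\infty$. Put $N_k=1/|J_k|$.
Choose a \emph{center} $x_k$, that is, a point maximizing
\[
x\mapsto\|u\|_{Y(J_k\times B(x,1/N_k))},
\]
and put $Q_k=J_k\times B(x_k,1/N_k)$.

Call $u$ \emph{normalized} if $J_0=[0,1]$ and the origin is a center of $J_0$;
we then take $x_0=0$. Let $\KK$ be the set of normalized critical elements,
with the metric $\|\vec u(0)-\vec v(0)\|$. For every critical element and
every $k$,
\[
N_k^{-\alpha}u(t_k+t/N_k,\,x_k+x/N_k)\in\KK .
\]

\begin{lem}\label{compact}
The set $\KK$ is compact, and each $t_k$ is a continuous function on $\KK$.
Consequently $N_{k+1}\simeq N_k$ for all critical elements and all $k$.
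\end{lem}

\begin{proof}
Suppose that the data of a sequence of critical elements converge to the data
of a critical element $U$. By Proposition~\ref{local}(c), the solutions
converge in $C(J;\HH)$ and in $Y(J)$ on compact subintervals $J$ of the
lifespan of $U$. Hence each $t_k$ converges, and a limit of centers is a
center.

Now let $u_n\in\KK$ and apply Proposition~\ref{ps}. The scaling factors it
provides converge to a positive number, because the lengths of the cells
$J_0$ converge. So we may assume that $u_n(t,x+y_n)$ converges to a critical
element $U$ with $J_0=[0,1]$. Since the origin is a center for $u_n$,
\[
\|U\|_{Y([0,1]\times B(-y_n,1))}\to\max_x\|U\|_{Y([0,1]\times B(x,1))}>0 .
\]
Thus $y_n$ is bounded, and a subsequence of $u_n$ converges in $\KK$. The last
assertion holds because $N_1$ is positive and continuous on $\KK$.
\end{proof}

\begin{lem}\label{tails}
For each $\eps>0$ there is $R(\eps)\ge1$ such that, for every critical element
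and every $k$:
\begin{enumerate}
\item[(a)] $\sup_{J_k}\|P_{>M}\vec u\|+\|P_{>M}u\|_{Y(J_k)}\le\eps$ if
$M\ge R(\eps)N_k$;
\item[(b)] the $Y$ norm of $u$ on $\{|x-x_k|>R(\eps)/N_k+|t-t_k|\}$ is at most
$\eps$;
\item[(c)] $\iint_{Q_k}|P_{\le M}u|^{p+1}\,dx\,dt\gtrsim N_k^{1-2s}$ if
$R(\eps)N_k\le M\le\infty$, where $P_{\le\infty}u=u$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling we may take $u\in\KK$ and $k=0$. Part (a) holds because $\KK$ is
compact in $C([0,1];\HH)$ and in $Y([0,1])$. If (c) failed, there would be
$u_n\to u$ in $\KK$ and $M_n\to\infty$ with $P_{\le M_n}u_n\to0$ in
$L^{p+1}(Q_0)$. But $P_{\le M_n}u_n\to u$ in $Y([0,1])$, and $u$ does not
vanish on $Q_0$.

For (b), let $\Omega=\{|x|>R+|t|\}$, and let $u_L$ be the free wave with data
$\vec u(0)$. By finite speed of propagation, the Duhamel integral of $F(u)$
agrees on $\Omega$ with that of $\one_\Omega F(u)$. So for compact $J\ni0$ in
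the lifespan,
\[
\|\one_\Omega u\|_{Y(J)}\le\|u_L\|_{Y(\Omega)}+C\|\one_\Omega u\|_{Y(J)}^p .
\]
The first term on the right tends to $0$ as $R\to\infty$, uniformly on the
compact set $\KK$. A continuity argument in $J$ gives (b).
\end{proof}

The next fact is standard; compare \cite{TVZ}.

\begin{lem}\label{weak}
If $u$ is a critical element, then $S(-T)\vec u(T)\rightharpoonup0$ in $\HH$ as
$T\to T_\pm$.
\end{lem}

\begin{proof}
Let $T_n\to T_+$ with $T_n\in J_{k_n}$, and fix $\psi\in\HH$. We must show that
$\langle\vec u(T_n),S(T_n)\psi\rangle\to0$ along a subsequence. By
Lemma~\ref{compact}, we may replace $\vec u(T_n)$ by a translate of a fixed
$\phi\in\HH$ rescaled to frequency $N_{k_n}$. By density, we may take
$\hat\phi,\hat\psi\in C_c^\infty(\R^3\setminus\{0\})$. If $N_{k_n}$ tends to
$0$ or $\infty$, the Fourier supports are eventually disjoint. If
$N_{k_n}\simeq1$, then $T_+=\infty$, and the pairing is
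$O(\|S(T_n)\psi\|_{L^\infty})$, which tends to $0$ by dispersive decay. The
case of $T_-$ is symmetric.
\end{proof}

We now fix three constants. Let $\eps_0\in(0,\frac12)$ be small enough,
depending only on $p$, for the absorption arguments in the proof of
Proposition~\ref{reg}. Let $R=R(\eps_0)$. Finally choose $\beta$ with
\begin{equation}\label{beta}
\max\big(\tfrac23,\,2-2s\big)<\beta<1 .
\end{equation}

Since $2\eps_0<1=\|u\|_{Y(J_j)}$, the two regions in Lemma~\ref{tails}(b) with
$k=i$ and $k=j$ cannot cover $J_j\times\R^3$. Choosing a point of
$J_j\times\R^3$ outside both, we obtain
\begin{equation}\label{speed}
|x_j-x_i|\le|t_j-t_i|+(R+2)\big(N_i^{-1}+N_j^{-1}\big).
\end{equation}

\begin{defn}
Indices $i<j$ form a \emph{timelike pair} if
\begin{equation}\label{timelike}
|x_j-x_i|<t_j-t_i-(R+2)\big(N_i^{-1}+N_j^{-1}\big).
\end{equation}
\end{defn}

\begin{prop}\label{cases}
There is a critical element of one of the following types.
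\begin{enumerate}
\item[(I)] \emph{Subluminal:} for some $n$, every set of $2n+1$ consecutive
indices contains a timelike pair.
\item[(II)] \emph{Cascading:} $\sum_{k\ge0}N_k^\beta<\infty$.
\item[(III)] \emph{Luminal:} $u\in\KK$, $\sum_{k\ge0}N_k^\beta=\infty$, and for
all $k\ge0$,
\begin{equation}\label{lum}
N_k\le1,\qquad\big|t_k-|x_k|\big|\lesssim N_k^{-1}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Take any critical element, and suppose it is not subluminal. For each $n$ there
is then a block of $2n+1$ consecutive indices containing no timelike pair. By
\eqref{speed}, for all $i,j$ in the block,
\[
\big||t_j-t_i|-|x_j-x_i|\big|\lesssim N_i^{-1}+N_j^{-1}.
\]
This remains true if $t_i,t_j$ are replaced by the right endpoints of their
cells, so it survives time reversal. Choose an index in the block at which
$N_k$ is largest. Reversing time if necessary, we may assume that at least $n$
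indices of the block follow it. Normalizing at that index gives $u_n\in\KK$
satisfying \eqref{lum} for $0\le k\le n$, uniformly in $n$.

Along a subsequence $u_n$ converges in $\KK$, so each $t_k$ and $N_k$
converges. For each $k\ge0$ the centers $x_k$ are bounded in $n$, by
\eqref{lum}, and they converge along a diagonal subsequence. The limit
satisfies \eqref{lum} for all $k\ge0$, so it is of type (II) or (III).
\end{proof}

Propositions~\ref{nosub}, \ref{nocas} and~\ref{nolum} exclude these three
types. This contradicts $A_c<\infty$ and proves Theorem~\ref{main}.

\section{The subluminal critical element}\label{s:sub}

In this section we exclude case (I) of Proposition~\ref{cases}.

\begin{prop}\label{nosub}
No critical element is subluminal.
\end{prop}

The proof has two parts: a gain of $s$ derivatives, which makes the energy
finite, and a rigidity argument.

\subsection{Additional regularity}

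\begin{prop}\label{reg}
Let $u$ be subluminal, with $n$ as in Proposition~\ref{cases}. Then
\[
\sup_{J_k}\|P_{>M}\vec u\|\lesssim_n(N_k/M)^s\qquad(k\in\Z,\ M>0).
\]
\end{prop}

The inner product of $\HH$ is nonlocal. To use the Huygens principle we modify
it at low frequencies.

\begin{lem}\label{huy}
For each $\rho>0$ there is an inner product $\langle\cdot,\cdot\rangle_\rho$ on
$\HH$ with the following properties. First, with constants depending only on
$p$,
\begin{equation}\label{equiv}
\|\phi\|_\rho\lesssim\|\phi\|\lesssim\|\phi\|_\rho+\|P_{\le1/\rho}\phi\| .
\end{equation}
Second, let $f,g\in Z(\R)$ have compact support, and suppose that
$|x-y|\le|t-\tau|-2\rho$ for all $(t,x)\in\operatorname{supp}f$ and
$(\tau,y)\in\operatorname{supp}g$. Then
\[
\Big\langle\int S(-t)(0,f(t))\,dt,\ \int S(-\tau)(0,g(\tau))\,d\tau
\Big\rangle_\rho=0 .
\]
\end{lem}

\begin{proof}
Take a smooth radial $\kappa$, supported in the unit ball, with
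$\hat\kappa\ge0$ and $\hat\kappa(0)>0$. Since $s<1$, the function
$\mu(\lambda)=\int_0^\lambda\theta^{1-2s}\hat\kappa(\theta)\,d\theta$ is
positive, nondecreasing and bounded on $(0,\infty)$. Define
$\langle\phi,\psi\rangle_\rho=\langle\phi,\mu(\rho|\nabla|)\psi\rangle$. Then
\eqref{equiv} holds. Moreover
\[
|\xi|^{2s-2}\mu(\rho|\xi|)=\int_0^\rho\theta^{1-2s}\hat\kappa(\theta\xi)\,d\theta ,
\]
so $|\nabla|^{2s-2}\mu(\rho|\nabla|)$ is convolution with an integrable kernel
$K_\rho$ supported in $|x|\le\rho$.

By Proposition~\ref{strich} and mollification, we may assume that $f$ and $g$
are smooth, with $\frac32\rho$ in place of $2\rho$ in the hypothesis. The
pairing then equals
\[
\iint\big\langle f(t),\cos((t-\tau)|\nabla|)(K_\rho*g(\tau))\big\rangle_{L^2}
\,dt\,d\tau .
\]
In three dimensions the kernel of $\cos((t-\tau)|\nabla|)$ is supported on the
sphere of radius $|t-\tau|$. So the integrand vanishes.
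\end{proof}

\begin{proof}[Proof of Proposition~\ref{reg}]
By scaling and translation we may take $k=0$ and $u\in\KK$. Let $i<j$ be a
timelike pair in $[-n,n]$, and put
\[
J=[\tau_-,\tau_+]=[t_{-n},t_{n+1}],\qquad\rho=\min(N_i^{-1},N_j^{-1}).
\]
By Lemma~\ref{compact}, $|J|$, $\rho$ and the $N_l$ with $|l|\le n$ are all
$\simeq_n1$. In this proof $C_n$ denotes constants that may depend on $n$,
$A_c$, $\eps_0$ and $\KK$. The constants implied by $\lesssim$ come only from
$F$, Proposition~\ref{strich} and \eqref{equiv}; they do not depend on $n$ or
$\eps_0$.

For $|h|\le\rho$ let $u^h(t,x)=u(t,x+h)$, $z=u^h-u$ and $f=\Box z$. Then
\[
|f|\lesssim(|u|+|u^h|)^{p-1}|z|,\qquad\|z(t)\|_{L^2}\le C_n|h|^s .
\]
We will prove that
\begin{equation}\label{goal}
\sup_J\|\vec z\|\le C_n|h|^s .
\end{equation}
This suffices. For $M\ge1/\rho$ and $|\xi|\ge M$, the average of
$|e^{ih\cdot\xi}-1|^2$ over $|h|\le1/M$ is bounded below. So \eqref{goal} gives
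$\sup_J\|P_{>M}\vec u\|\le C_nM^{-s}$. For $M<1/\rho$ this bound is trivial.

Following \cite{DLMM}, we split the source $f$ among three regions.

\emph{Region A: the slab $J\times\R^3$.} By Lemma~\ref{tails}(a) there is
$M_0\le C_n$ with $\|P_{>M_0}u\|_{Y(J)}\le\eps_0$. By Bernstein's inequality,
$|P_{\le M_0}u|^{p-1}$ is bounded by $C_n$ in $L^\infty_tL_x^{2/(1-s)}$. The
same bounds hold for $u^h$. Since $\frac{2-s}2=\frac{1-s}2+\frac12$, H\"older's
inequality gives
\[
\|f\|_{Z(J)}\lesssim\eps_0^{p-1}\|z\|_{Y(J)}+C_n\|z\|_{L^\infty_tL^2_x}
\lesssim\eps_0^{p-1}\|z\|_{Y(J)}+C_n|h|^s .
\]
Also $\|z\|_{Y(J)}+\sup_J\|\vec z\|\lesssim\|\vec z(0)\|+\|f\|_{Z(J)}$. For
small $\eps_0$ we deduce
\begin{equation}\label{regA}
\sup_J\|\vec z\|\lesssim\|\vec z(0)\|+C_n|h|^s,\qquad
\|f\|_{Z(J)}\lesssim\eps_0^{p-1}\|\vec z(0)\|+C_n|h|^s .
\end{equation}

\emph{Region B: outside the cones.} Within the lifespan, define
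\begin{align*}
\Omega_+&=\{t>\tau_+,\ |x-x_j|>(R+1)/N_j+t-t_j\},\\
\Omega_-&=\{t<\tau_-,\ |x-x_i|>(R+1)/N_i+t_i-t\}.
\end{align*}
By Lemma~\ref{tails}(b), both $u$ and $u^h$ have $Y$ norm at most $\eps_0$ on
$\Omega_\pm$. On $\Omega_\pm$, the function $z$ agrees with the solution of
$\Box\tilde z=\one_{\Omega_\pm}f$ with data $\vec z(\tau_\pm)$, by finite speed
of propagation. Hence, first on compact time intervals and then on all of
$\Omega_\pm$,
\[
\|z\|_{Y(\Omega_\pm)}\lesssim\|\vec z(\tau_\pm)\|
+\eps_0^{p-1}\|z\|_{Y(\Omega_\pm)} .
\]
Absorbing the last term and using \eqref{regA}, we get
\begin{equation}\label{regB}
\|f\|_{Z(\Omega_\pm)}\lesssim\eps_0^{p-1}\|\vec z(0)\|+C_n|h|^s .
\end{equation}

\emph{Region C: inside the cones.} Let $\Gamma_+$ be the complement of
$\Omega_+$ in $\{t>\tau_+\}$, and $\Gamma_-$ the complement of $\Omega_-$ in
$\{t<\tau_-\}$. If $(t,x)\in\Gamma_+$ and $(\tau,y)\in\Gamma_-$, then
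\eqref{timelike} gives
\begin{equation}\label{sep}
|x-y|\le|x_j-x_i|+(R+1)(N_i^{-1}+N_j^{-1})+(t-t_j)+(t_i-\tau)\le t-\tau-2\rho .
\end{equation}

Let $T\to T_\pm$ in \eqref{duh}. By Lemma~\ref{weak},
$\vec z(0)=a_++b_+=a_-+b_-$, where
\[
a_\pm=\int_0^{T_\pm}S(-t)\big(0,(1-\one_{\Gamma_\pm})f\big)\,dt,\qquad
b_\pm=\lim_{T\to T_\pm}\int_0^TS(-t)(0,\one_{\Gamma_\pm}f)\,dt .
\]
The limits defining $b_\pm$ are weak limits. The integrals defining $a_\pm$
converge in $\HH$ by \eqref{regA} and \eqref{regB}, and
\[
\|a_\pm\|\lesssim\eps_0^{p-1}\|\vec z(0)\|+C_n|h|^s .
\]
By \eqref{sep} and Lemma~\ref{huy}, taking the two weak limits one after the
other, $\langle b_+,b_-\rangle_\rho=0$. Therefore
\[
\|b_+\|_\rho\le\|b_+-b_-\|_\rho=\|a_--a_+\|_\rho ,
\]
and so $\|\vec z(0)\|_\rho\lesssim\|a_+\|+\|a_-\|$. Finally
$\|P_{\le1/\rho}\vec z(0)\|\le C_n|h|\le C_n|h|^s$. Thus \eqref{equiv} yields
\[
\|\vec z(0)\|\lesssim\eps_0^{p-1}\|\vec z(0)\|+C_n|h|^s .
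\]
For small $\eps_0$ the first term on the right can be absorbed, and
\eqref{goal} follows from \eqref{regA}.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Proposition~\ref{nosub}]
Suppose that $u\in\KK$ is subluminal. Since $s>\frac12$,
Proposition~\ref{reg} allows us to apply Lemma~\ref{energy} on any finite union
of consecutive cells. So the energy $E$ is finite and conserved, and
\begin{equation}\label{mor}
\int_0^{T_+}\int\frac{|u|^{p+1}}{|x|}\,dx\,dt\lesssim E .
\end{equation}
On a single cell, Lemma~\ref{energy} gives $E\lesssim_nN_k^{2-2s}$. On the
other hand, Lemma~\ref{tails}(c) gives $E|J_k|\gtrsim N_k^{1-2s}$, that is,
$E\gtrsim N_k^{2-2s}$. As $N_0=1$, we conclude that $N_k\simeq_n1$ for all $k$.

By \eqref{speed}, $|x|\lesssim_nk+1$ on $Q_k$ for $k\ge0$. By
Lemma~\ref{tails}(c), the left side of \eqref{mor} is then at least a positive
multiple of $\sum_{k\ge0}\frac1{k+1}=\infty$. This is a contradiction.
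\end{proof}

\section{The cascading critical element}\label{s:cas}

We next exclude case (II) of Proposition~\ref{cases}.

\begin{prop}\label{nocas}
No critical element is cascading.
\end{prop}

The tool for this section and the next is a long-time Strichartz estimate,
valid for every critical element $u$. For an interval $I$ and $M>0$, define
\[
D_M(I)=\int_I\Big(M^{-1}\|P_{\le M}u\|_{L^\infty_x}^{p-1}
+M^{-4}\|P_{\le M}\partial_tu\|_{L_x^{2/s}}^{\frac2{1-s}}
+\|P_{>M}u\|_{L^r_x}^q\Big)\,dt .
\]
This quantity is additive in $I$. By Bernstein's inequalities the first two
terms of the integrand are $O(M)$, so
\begin{equation}\label{crude}
D_M(I)\lesssim M|I|+\|u\|_{Y(I)}^q .
\end{equation}

\begin{prop}[Long-time Strichartz estimate]\label{lts}
For every critical element, every $n\ge1$ and every $M>0$,
\[
D_M([t_0,t_n])\lesssim1+\sum_{k=0}^{n-1}\Big(\frac{N_k}M\Big)^\beta .
\]
\end{prop}

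Both propositions follow from the next lemma, which says that a small $D_M$ is
almost halved when $M$ is doubled.

\begin{lem}[Frequency doubling]\label{double}
There is $\delta\in(0,1)$ with the following property. Let $0<d\le\delta$, and
suppose that $D_M(I)\le d$ and $\inf_I\|P_{>M}\vec u\|\le d^{3/4}$. Then
\[
\sup_I\|P_{>M}\vec u\|\lesssim d^{3/4},\qquad D_{2M}(I)\le2^{-\beta}d .
\]
\end{lem}

\subsection{Long-time Strichartz estimates}
We begin with the only nonlinear estimate needed. Put $w=P_{\le M}u$ and
$v=P_{>M}u$. Splitting $F(u)-F(w)$ according to whether $|v|\le|w|$, we can
write
\begin{equation}\label{split}
F(u)=F(w)+f_1+f_2,\qquad|f_1|\lesssim|w|^{p-1}|v|,\qquad|f_2|\lesssim|v|^p .
\end{equation}
At each time $\|v\|_{L^2}\lesssim M^{-s}$, $\|\nabla w\|_{L^2}\lesssim M^{1-s}$,
and
\[
\|P_{>M}F(w)\|_{L^2}\lesssim M^{-1}\|\nabla F(w)\|_{L^2}
\lesssim M^{-1}\|w\|_{L^\infty}^{p-1}\|\nabla w\|_{L^2}.
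\]
Consequently, on any interval $I$,
\begin{equation}\label{nonlin}
\|P_{>M}F(w)\|_{L^1_tL^2_x}+\|f_1\|_{L^1_tL^2_x}\lesssim M^{1-s}D_M(I),\qquad
\|f_2\|_{Z}\lesssim D_M(I)^{p/q}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{double}]
We have $\Box v=P_{>M}F(w)+P_{>M}f_1+P_{>M}f_2$. The first two terms have
frequencies at least $M$, so by \eqref{nonlin} they are $O(d)$ in
$L^1_t\dot H^{s-1}_x$. The third is $O(d^{p/q})$ in $Z$, and $p/q>3/4$. Apply
Proposition~\ref{strich}, starting from a time at which
$\|\vec v\|\le2d^{3/4}$. All the Strichartz norms of $v$ on $I$ are then
$O(d^{3/4})$, which gives the first conclusion.

The function $P_{\le2M}v$ has frequencies comparable to $M$, so Bernstein's
inequalities give
\[
M^{-\frac1{p-1}}\|P_{\le2M}v\|_{L^{p-1}_tL^\infty_x}
+M^{-2(1-s)}\|P_{\le2M}\partial_tv\|_{Z^*}+\|P_{>2M}v\|_Y\lesssim d^{3/4}.
\]
Now $P_{\le2M}u=w+P_{\le2M}v$ and $P_{>2M}u=P_{>2M}v$. Replacing $M$ by $2M$
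multiplies the weights $M^{-1}$ and $M^{-4}$ by at most $\frac12$. The
exponents $p-1$, $\frac2{1-s}$ and $q$ all exceed $2$. Using
$(x+y)^a\le(1+\eps)x^a+C_{a,\eps}y^a$, we obtain
\[
D_{2M}(I)\le\frac{1+\eps}2\,D_M(I)+C_\eps\,d^{3/2}.
\]
Since $\beta<1$, we can choose $\eps$ with $\frac{1+\eps}2<2^{-\beta}$. The
second conclusion follows for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lts}]
Let $I=[t_0,t_n]$ and $R_1=R(\delta^{3/4})$. Divide $I$ into at most
$1+D_M(I)/\delta$ subintervals, on each of which $D_M\le\delta$.

If a subinterval meets a cell $J_k$ with $R_1N_k\le M$, then
Lemmas~\ref{tails}(a) and~\ref{double} show that $D_{2M}\le2^{-\beta}\delta$ on
it. The remaining subintervals are covered by the cells with $R_1N_k>M$. On
each such cell $D_{2M}\lesssim1$, by \eqref{crude}. Therefore
\[
D_{2M}(I)\le2^{-\beta}D_M(I)+C\big(1+\#\{0\le k<n:R_1N_k>M\}\big).
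\]
By \eqref{crude}, $D_M(I)$ stays bounded as $M\to0$. So we may iterate this
inequality down to frequency zero, which gives
\[
D_M(I)\lesssim\sum_{l\ge1}2^{-\beta l}
\big(1+\#\{0\le k<n:R_1N_k>2^{-l}M\}\big)
\lesssim1+\sum_{k=0}^{n-1}\Big(\frac{N_k}M\Big)^\beta .\qedhere
\]
\end{proof}

\subsection{Vanishing of the energy}

\begin{proof}[Proof of Proposition~\ref{nocas}]
Suppose that $\sum_{k\ge0}N_k^\beta<\infty$, and let $\Lambda>0$. By
Proposition~\ref{lts}, $D_\Lambda([0,T_+))$ is finite. Hence
$D_\Lambda(I)\le\delta$ on some interval $I=[t_j,T_+)$. Since $N_k\to0$,
Lemma~\ref{tails}(a) shows that $\inf_I\|P_{>M}\vec u\|=0$ for every $M>0$. We
can therefore apply Lemma~\ref{double} repeatedly. As $\beta>\frac23$, this
gives for all $l\ge0$
\[
D_{2^l\Lambda}(I)\le2^{-\beta l}\delta,\qquad
\sup_I\|P_{>2^l\Lambda}\vec u\|\lesssim2^{-3\beta l/4}\le2^{-l/2},
\]
with constants independent of $\Lambda$. By Lemma~\ref{energy}, the energy is
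constant near $T_+$, and that constant is $O(\Lambda^{2-2s})$. Since $\Lambda$
is arbitrary, it is zero. Then $u=0$, which is a contradiction.
\end{proof}

\section{The luminal critical element}\label{s:lum}

It remains to exclude case (III) of Proposition~\ref{cases}.

\begin{prop}\label{nolum}
No critical element is luminal.
\end{prop}

Put $\gamma=\beta+2s-1$. By \eqref{beta}, $\gamma>1$. We write
$\langle\lambda\rangle=(1+\lambda^2)^{1/2}$.

\begin{prop}[Truncated flux estimate]\label{flux}
For every critical element, every compact interval $I$ in its lifespan and
every $M>0$,
\[
\int_I\int\frac{|P_{\le M}u|^{p+1}}{\langle t-|x|\rangle^{\gamma}}\,dx\,dt
\lesssim M^{2-2s}\big(1+D_M(I)\big).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{nolum}, assuming
Proposition~\ref{flux}]
Suppose that $u$ is luminal. For $n\ge1$ let
\[
K_n=\sum_{k=0}^{n-1}N_k^\beta\ge1,\qquad M=RK_n^{1/\beta},\qquad I=[t_0,t_n].
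\]
Proposition~\ref{lts} gives $D_M(I)\lesssim1$. By \eqref{lum}, we have
$M\ge RN_k$, and $\langle t-|x|\rangle\lesssim N_k^{-1}$ on $Q_k$. Hence
Lemma~\ref{tails}(c) and Proposition~\ref{flux} yield
\[
K_n=\sum_{k=0}^{n-1}N_k^{\gamma}N_k^{1-2s}
\lesssim\int_I\int\frac{|P_{\le M}u|^{p+1}}{\langle t-|x|\rangle^{\gamma}}
\,dx\,dt\lesssim K_n^{(2-2s)/\beta}.
\]
The exponent on the right is less than $1$, by \eqref{beta}. So $K_n$ is
bounded, contrary to the definition of a luminal element.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flux}]
Let $w=P_{\le M}u$, and let
$\chi(\lambda)=\int_\lambda^\infty\langle\theta\rangle^{-\gamma}\,d\theta$,
which is positive and bounded. Multiply \eqref{enid} by $\chi(t-|x|)$ and
integrate in $x$:
\[
\frac d{dt}\int\chi(t-|x|)\,\mathcal E\,dx
=-\int\frac{\mathcal E+w_t\,\frac x{|x|}\cdot\nabla w}
{\langle t-|x|\rangle^\gamma}\,dx+\int\chi(t-|x|)\,e\,w_t\,dx .
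\]
The numerator on the right is at least $\frac1{p+1}|w|^{p+1}$. Integrating in
time and using \eqref{Ew}, we find
\[
\int_I\int\frac{|w|^{p+1}}{\langle t-|x|\rangle^\gamma}\,dx\,dt
\lesssim M^{2-2s}+\int_I\int|e\,w_t|\,dx\,dt .
\]
By \eqref{split}, $e=P_{>M}F(w)-P_{\le M}f_1-P_{\le M}f_2$. Write $D=D_M(I)$.
We have $\|w_t\|_{L^\infty_tL^2_x}\lesssim M^{1-s}$, and the definition of $D$
gives $\|w_t\|_{Z^*(I)}\le M^{2-2s}D^{(1-s)/2}$. Since $p/q=\frac{1+s}2$, the
bounds \eqref{nonlin} give
\[
\int_I\int|e\,w_t|\,dx\,dt\lesssim M^{1-s}\cdot M^{1-s}D
+M^{2-2s}D^{\frac{1-s}2}\cdot D^{\frac{1+s}2}=2M^{2-2s}D .
\]
This proves the proposition, and completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave
equations in two space dimensions I}, Invent. Math. \textbf{145} (2001),
597--618.

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of
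solutions to critical nonlinear wave equations}, Amer. J. Math. \textbf{121}
(1999), 131--175.

\bibitem{Bo} J. Bourgain, \emph{Global wellposedness of defocusing critical
nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc.
\textbf{12} (1999), 145--171.

\bibitem{Bu} A. Bulut, \emph{The defocusing energy-supercritical cubic
nonlinear wave equation in dimension five}, Trans. Amer. Math. Soc.
\textbf{367} (2015), 6017--6061; arXiv:1112.0629.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
\emph{Global well-posedness and scattering for the energy-critical nonlinear
Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{D12} B. Dodson, \emph{Global well-posedness and scattering for the
defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$},
J. Amer. Math. Soc. \textbf{25} (2012), 429--463.

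\bibitem{D18} B. Dodson, \emph{Global well-posedness for the radial,
defocusing, nonlinear wave equation for $3<p<5$}, arXiv:1810.02879.

\bibitem{DL} B. Dodson and A. Lawrie, \emph{Scattering for the radial 3D cubic
wave equation}, Anal. PDE \textbf{8} (2015), 467--497.

\bibitem{DLMM} B. Dodson, A. Lawrie, D. Mendelson and J. Murphy,
\emph{Scattering for defocusing energy subcritical nonlinear wave equations},
Anal. PDE \textbf{13} (2020), 1995--2090; arXiv:1810.03182.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities
for the wave equation}, J. Funct. Anal. \textbf{133} (1995), 50--68.

\bibitem{Jo} K. J\"orgens, \emph{Das Anfangswertproblem im Gro\ss en f\"ur eine
Klasse nichtlinearer Wellengleichungen}, Math. Z. \textbf{77} (1961), 295--308.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J.
Math. \textbf{120} (1998), 955--980.

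\bibitem{KM08} C. Kenig and F. Merle, \emph{Global well-posedness, scattering
and blow-up for the energy-critical focusing non-linear wave equation}, Acta
Math. \textbf{201} (2008), 147--212.

\bibitem{KM10} C. Kenig and F. Merle, \emph{Scattering for $\dot H^{1/2}$
bounded solutions to the cubic, defocusing NLS in 3 dimensions}, Trans. Amer.
Math. Soc. \textbf{362} (2010), 1937--1962.

\bibitem{KV} R. Killip and M. Visan, \emph{The defocusing energy-supercritical
nonlinear wave equation in three space dimensions}, Trans. Amer. Math. Soc.
\textbf{363} (2011), 3893--3934.

\bibitem{LS} H. Lindblad and C. Sogge, \emph{On existence and scattering with
minimal regularity for semilinear wave equations}, J. Funct. Anal.
\textbf{130} (1995), 357--426.

\bibitem{Mo} C. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon
equation}, Proc. Roy. Soc. London Ser. A \textbf{306} (1968), 291--296.

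\bibitem{Sh} R. Shen, \emph{On the energy subcritical, nonlinear wave equation
in $\R^3$ with radial data}, Anal. PDE \textbf{6} (2013), 1929--1987.

\bibitem{St} W. Strauss, \emph{Decay and asymptotics for $\Box u=F(u)$},
J. Funct. Anal. \textbf{2} (1968), 409--457.

\bibitem{Tao} T. Tao, \emph{A (concentration-)compact attractor for
high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ.
\textbf{4} (2007), 1--53.

\bibitem{TVZ} T. Tao, M. Visan and X. Zhang, \emph{Minimal-mass blowup
solutions of the mass-critical NLS}, Forum Math. \textbf{20} (2008), 881--919.

\end{thebibliography}

\end{document}
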